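\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{moore*}{Moore's Conjecture}
\newtheorem*{brander*}{Brander's Problems}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Towards Hilbert's Theorem in Any Codimension: Exponential Growth
of Every Principal Curvature on a Hyperbolic Half-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

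\begin{abstract}
\emph{Moore (1972) conjectured that hyperbolic space $\HH^n$ has no
isometric immersion into $\RR^{2n-1}$. Brander (2008) singled out two
companion problems, concerning immersions with flat normal bundle in any
codimension and Lagrangian immersions into $\CC^n$. It is known that, when
the normal bundle is flat, the largest principal curvature of an immersion of
the whole of $\HH^n$ must grow at some exponential rate.}

\emph{Here it is proved that every one of the principal curvatures has upper
exponential growth rate at least $1$, near every point at infinity, and that
the principal frame has a limit at no such point. Only a half-space needs to
be immersed. In particular, with no assumption on growth, no half-space has an
isometric immersion into $\RR^{2n-1}$ whose least principal curvature is
simple. Analogous results hold for Lagrangian immersions.}

\emph{These are partial results: the three existence problems are not settled.
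The proofs rest on one intrinsic proposition about parallel lines of a flat
metric, and an example shows that the constants it yields cannot be improved
at that level of generality.}
\end{abstract}

\section{Introduction}

Hilbert \cite{hilbert} proved that the hyperbolic plane has no smooth
isometric immersion into $\RR^3$, and Efimov \cite{efimov} that the same is
true of a half-plane. What survives of these theorems in higher dimension and
codimension is an old question. The following description of the geometry is
classical \cite{cartan,moore}, \cite[Ch.~5]{dt}, and is included to fix
notation. Throughout, $n\geq2$, $\HH^n$ has curvature $-1$, and all maps are
smooth.

\subsection{Principal Coordinates}\label{coordinates}

Let $\Omega\subset\HH^n$ be a simply connected domain, and let
$f:\Omega\to\RR^N$ be an isometric immersion with flat normal bundle and second
fundamental form $\alpha$. Since the shape operators commute, there is at each
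point an orthonormal frame $e_1,\dots,e_n$ with
$\alpha(e_i,e_j)=\delta_{ij}\eta_i$. The Gauss equation says that
\begin{equation}\label{gauss}
\la\eta_i,\eta_j\ra=-1,\qquad i\neq j .
\end{equation}
Hence the $\eta_i$ are distinct, and the $e_i$ can be chosen to be smooth
vector fields on all of $\Omega$. With this labelling fixed, the
\emph{principal curvatures} are the functions $\kappa_i=|\eta_i|$. Put
$$
b_i=\sqrt{1+\kappa_i^2},\qquad a_i=1/b_i,\qquad
\Gamma_{ij}^k=\la\nabla_{e_i}e_j,e_k\ra .
$$
For distinct $i,j,k$ the Codazzi equations are
$$
\nabla^\perp_{e_j}\eta_i=\Gamma_{ii}^j(\eta_i-\eta_j),\qquad
\Gamma_{ij}^k(\eta_j-\eta_k)=\Gamma_{ji}^k(\eta_i-\eta_k).
$$
Take the inner product of the first with $\eta_i$ and of the second with
$\eta_j$. By \eqref{gauss},
\begin{equation}\label{christoffel}
\Gamma_{ii}^j=e_j(\log b_i),\qquad \Gamma_{ij}^k=0 .
\end{equation}
If $e^i$ is the dual coframe, then $de^i(e_j,e_i)=-\Gamma^j_{ii}$ and
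$de^i(e_j,e_k)=0$. Therefore $b_ie^i$ is closed, and there is a map
$x=(x_1,\dots,x_n):\Omega\to\RR^n$ with
\begin{equation}\label{x}
dx_i=b_i\,e^i,\qquad |X|\leq|dx(X)|\leq(\max_i b_i)\,|X|
\quad\text{for all tangent vectors }X .
\end{equation}
It takes the integral curves of $e_i$ to lines parallel to the $i$th axis.

When $N=2n-1$ the normal bundle of every isometric immersion is flat
\cite{cartan,moore}. In that case, by \eqref{gauss}, the $n$ vectors
$a_i(1,\eta_i)$ form an orthonormal basis of the direct sum of $\RR$ and the
normal space. Expanding $(1,0)$ in this basis gives
\begin{equation}\label{unit}
a_1^2+\dots+a_n^2=1 .
\end{equation}
The unit fields $\sum_i\pm a_ie_i$ are then called the \emph{asymptotic
fields} of $f$.\qed

\subsection{Moore's Conjecture and Brander's Problems}

Cartan \cite{cartan} showed that $2n-1$ is the least dimension in which
$\HH^n$ can be isometrically immersed locally. The natural extension of
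Hilbert's theorem is therefore the following \cite[p.~157]{moore}.

\begin{moore*}
There is no isometric immersion of $\HH^n$ into $\RR^{2n-1}$.
\end{moore*}

From the loop group formulation of these equations, Brander \cite{brander}
identified the two settings to which Hilbert's theorem might extend further.

\begin{brander*}
Does $\HH^n$ have an isometric immersion with flat normal bundle into some
$\RR^N$? Does it have a Lagrangian isometric immersion into $\CC^n$?
\end{brander*}

Following Xavier \cite{xavier}, Nikolayevsky \cite{niko} ruled out immersions
with flat normal bundle for complete hyperbolic manifolds which are not simply
connected. For $\HH^n$ itself, Bolotov \cite{bolotov} proved that the mean
curvature cannot be bounded, and this was later made quantitative.

\begin{theorem*}\textbf{(Dajczer, Onti \& Vlachos \cite{dov})}
\emph{The second fundamental form of an isometric immersion $\HH^n\to\RR^N$
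with flat normal bundle has exponential growth.}
\end{theorem*}

\begin{remark}\label{known}
This theorem concerns the largest principal curvature, and the immersion must
be defined everywhere. It leaves open whether the other principal curvatures
can be bounded, and whether the immersion can be well behaved near part of the
sphere at infinity. Some hypothesis on the normal bundle is needed, because
Guimar\~aes \cite[Thm.~B]{guimaraes} has constructed isometric immersions
$\HH^n\to\RR^{2n}$ with bounded second fundamental form. A recent preprint of
Moore \cite{moore2} returns to the case $N=2n-1$; nothing from it is used
here.\qed
\end{remark}

In what follows both possibilities in Remark \ref{known} are excluded. Like the
earlier work, the argument starts from the flat metric $\sum dx_i^2$, which
dominates the hyperbolic one. What is added is an analysis of its families of
parallel lines.

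\subsection{Applications}

Because the results are local at infinity, they apply in situations where
global arguments do not. For example:

\emph{To manifolds with funnels.} Any hyperbolic manifold, complete or not,
which contains an isometric copy of a half-space is subject to Theorems
\ref{main} and \ref{lagr}. This includes a funnel end of a convex cocompact
manifold, taken on its own.\qed

\emph{To explicit solutions.} B\"acklund and Ribaucour transformations produce
many local immersions with flat normal bundle. By Theorem \ref{main}, one whose
principal frame converges at an ideal point cannot be regular on any half-space
around that point, however fast its curvatures are allowed to grow.\qed

\subsection{Organization of the Paper}

The results are stated in Section \ref{results}.

Section \ref{flat} contains the intrinsic statement, Proposition
\ref{crossing}, on which the local results depend. It is proved in Section
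\ref{lines}, turned into estimates in Section \ref{estimates}, and applied to
immersions with flat normal bundle in Sections \ref{proofmain} and
\ref{proofcor}.

Section \ref{beyond} treats Lagrangian immersions, and then proves a bound
which holds at every radius for both classes.

Section \ref{examples} gives two examples which show the limits of the
hypotheses and of the method.

\section{Notation and Main Results}\label{results}

\subsection{Notation}

Let $(r,\theta)\in(0,\infty)\times\Sn$ be polar coordinates about a point
$o\in\HH^n$, so that the metric is $dr^2+\sinh^2r\,d\theta^2$ and $\Sn$ is
identified with the sphere at infinity. A \emph{cap} is an open ball
$B(\theta_0,\delta)\subset\Sn$ with $\delta<\pi/2$. For a cap $U$ and $R\geq1$,
let
$$
C(U,R)=\{r>R,\ \theta\in U\},\qquad
\overline C(U,R)=\{r\geq R,\ \theta\in\overline U\}.
$$
The set $C(U,R)$ is contractible, and is called a \emph{cone} with base $U$.
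Cones form a basis of neighbourhoods of the ideal points. Every half-space
contains a cone, and every cone contains a half-space. The notation $p\to\xi$
means that $r(p)\to\infty$ and $\theta(p)\to\xi$. Note that if $p_k\to\xi$ and
the distance from $p_k$ to $q_k$ is bounded, then $q_k\to\xi$.

\subsection{Main Results}

\begin{theorem}\label{main}
Let $f:C(U_0,R_0)\to\RR^N$ be an isometric immersion with flat normal bundle.
Then, for every $i\in\{1,\dots,n\}$:
\begin{itemize}\setlength\itemsep{0em}
\item[$(a)$] for every cap $U\subset U_0$ and every $R>R_0$,
\begin{equation}\label{diverge}
\int_R^\infty e^{-r}\sup_{\theta\in U}\kappa_i(r,\theta)\,dr=\infty;
\end{equation}
\item[$(b)$] $\displaystyle\liminf_{p\to\xi}|\la e_i,\partial_r\ra|=0$ for every
$\xi\in U_0$;
\item[$(c)$] $\displaystyle\limsup_{p\to\xi}|\nabla_{e_i}e_i|\geq1$ for every
$\xi\in U_0$.
\end{itemize}
\end{theorem}

\begin{remark}
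Since $\sum_i\la e_i,\partial_r\ra^2=1$, part $(b)$ shows that the principal
directions, viewed in the Poincar\'e ball, do not all have limits at any point
of $U_0$.

Part $(a)$ gives information on individual rays. Let $\varphi>0$ be continuous
with $\int_1^\infty e^{-r}\varphi\,dr<\infty$, for instance $\varphi=e^r/r^2$.
For each $M$ the set
$$
\{\theta\in U_0:\ \kappa_i(r,\theta)\leq M\varphi(r)\text{ for all }r\geq R_0+1\}
$$
is closed in $U_0$ and, by \eqref{diverge}, has no interior. By Baire's
theorem there is therefore a dense $G_\delta$ set of $\theta\in U_0$ for which
$\limsup_{r\to\infty}\kappa_i(r,\theta)/\varphi(r)=\infty$ for all $i$.\qed
\end{remark}

The consequences for Moore's Conjecture involve no growth condition.

\begin{corollary}\label{cor}
No half-space of $\HH^n$ has an isometric immersion into $\RR^{2n-1}$ with any
one of the following properties:
\begin{itemize}\setlength\itemsep{0em}
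\item[$(i)$] the least of $\kappa_1,\dots,\kappa_n$ is simple at every point;
\item[$(ii)$] the vector $a=(a_1,\dots,a_n)$ has a limit at some interior point
of the ideal boundary of the half-space;
\item[$(iii)$] $\sup|V(a)|<1/2$ for one of the asymptotic fields $V$.
\end{itemize}
\end{corollary}

Next let $f$ be a Lagrangian isometric immersion into $\CC^n$, with complex
structure $J$. The place of the principal frame is taken by $n+1$ nowhere
vanishing vector fields $v_0,\dots,v_n$, constructed in Lemma \ref{structure},
which satisfy
\begin{equation}\label{v}
\alpha(X,v_i)=J\big(\la X,v_i\ra v_i-X\big)\quad\text{for all }X .
\end{equation}
In this case put $\kappa_i=|v_i|$, $e_i=v_i/|v_i|$ and, as before,
$b_i=\sqrt{1+\kappa_i^2}$.

\begin{theorem}\label{lagr}
Let $f:C(U_0,R_0)\to\CC^n$ be a Lagrangian isometric immersion. Then parts $(b)$
and $(c)$ of Theorem \ref{main} hold for every $i\in\{0,\dots,n\}$. For each cap
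$U\subset U_0$ and each $R>R_0$, \eqref{diverge} holds for all $i$ with at most
one exception.
\end{theorem}

When the whole space is immersed, the largest curvature obeys an explicit bound
at every radius.

\begin{theorem}\label{global}
Let $f$ be an isometric immersion of $\HH^n$ into Euclidean space which has flat
normal bundle or is Lagrangian. Then, for all $R>0$,
$$
\int_0^R\max_{i,\theta}\,b_i(r,\theta)\,dr\geq\sinh R,
\qquad\text{and hence}\qquad
\max_{i}\,\max_{r\leq R}\,\kappa_i\geq\frac{\sinh R}{R}-1 .
$$
\end{theorem}

\section{Immersions with Flat Normal Bundle}\label{flat}

Neighbouring parallel lines of a flat metric which dominates the hyperbolic one
stay a bounded hyperbolic distance apart, and so cannot end at different ideal
points. A family of parallel lines can therefore fill a cone only if its members
run a long way alongside the sphere at infinity. This is made precise first.

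\subsection{Parallel Lines Near Infinity}\label{lines}

\begin{definition}\label{setting}
A map $x:C\to\RR^n$ on a cone $C=C(U_0,R_0)$ is \emph{expanding} if
$|dx(X)|\geq|X|$ for all tangent vectors $X$. For a unit vector $w\in\RR^n$, let
$W$ be the vector field on $C$ with $dx(W)=w$. Its integral curves are called
\emph{$w$-lines}, and its flow is denoted by $\phi_t$. With $\ell=\la x,w\ra$,
\begin{equation}\label{W}
|W|\leq1,\qquad \ell\circ\phi_t=\ell+t .
\end{equation}
For $s>R_0$, let $\omega(s)$ be the supremum of the diameters of
$\theta(\gamma)\subset\Sn$ over all compact arcs $\gamma$ of $w$-lines contained
in $C\cap\{r\geq s\}$.\qed
\end{definition}

An expanding map is a local diffeomorphism, but it need not be injective.

\begin{proposition}\label{crossing}
For every expanding map on a cone and every $w$,
$\lim_{s\to\infty}\omega(s)>0$.
\end{proposition}

Since $\omega$ is non-increasing, the limit exists. In the next two lemmas it is
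supposed, for a contradiction, that
\begin{equation}\label{contra}
\omega(s)\to0\quad\text{as }s\to\infty .
\end{equation}

\begin{lemma}\label{tube}
Assume \eqref{contra}, and suppose that $\phi_t(p)\in K$ for all $t\geq0$, where
$K=\overline C(U,R)\subset C$. Then there are $\xi\in\overline U$ and a
neighbourhood $O$ of $p$ such that $\phi_t(q)$ is defined for all $q\in O$ and
$t\geq0$, and $\phi_t(q)\to\xi$ as $t\to\infty$. Moreover, $\xi$ is the only
ideal accumulation point of $\bigcup_{t\geq0}\phi_t(O)$. The same holds with $t$
replaced by $-t$.
\end{lemma}

\begin{proof}
The function $\ell$ is bounded on each compact set $K\cap\{r\leq s\}$, so
$r(\phi_t(p))\to\infty$ by \eqref{W}. By \eqref{contra}, $\theta(\phi_t(p))$
then satisfies the Cauchy criterion, and hence $\phi_t(p)\to\xi$ for some
$\xi\in\overline U$.

Since $R>R_0$ and $\overline U\subset U_0$, the closed
$\varepsilon$-neighbourhood of $K$ in $\HH^n$ lies in $C$ for some
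$\varepsilon>0$. Let $g_0$ be the pull-back of the Euclidean metric by $x$. It
dominates the hyperbolic metric, and it is preserved by the flow because
$x\circ\phi_t=x+tw$. Let $O$ be the set of points which are joined to $p$ by a
path $\sigma$ of $g_0$-length less than $\varepsilon$. For as long as
$\phi_t(\sigma)$ is defined, its hyperbolic length is less than $\varepsilon$.
So on bounded time intervals it remains in a compact subset of $C$, and it is
therefore defined for all $t\geq0$. Thus the distance from $\phi_t(q)$ to
$\phi_t(p)$ is less than $\varepsilon$ for all $q\in O$ and $t\geq0$, and the
assertions follow.
\end{proof}

\begin{lemma}\label{trap}
Assume \eqref{contra}, and let $U$ be a cap with $\overline U\subset U_0$. Then
there are $R>R_0$ and a cone $C'\subset C(U,R)$ such that
$\phi_t(p)\in\overline C(U,R)$ for all $p\in C'$ and all $t\in\RR$.
\end{lemma}

\begin{proof}
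Write $U=B(\theta_0,3\delta)$, choose $R>R_0$ with $\omega(R)<\delta$, and put
$$
K=\overline C(U,R),\qquad S=K\cap\{r=R\},\qquad D=1+\max_S|\ell| .
$$
Consider a $w$-line which starts in $K$ with
$\theta\in\overline{B(\theta_0,2\delta)}$. By the choice of $R$ it satisfies
$\theta\in U$ for as long as it remains in $K$. Consequently, in either
direction of time,
\begin{equation}\label{exit}
\text{it stays in $K$ for ever unless it meets $S$.}
\end{equation}
Now define the compact sets
$$
Z^\pm=\big\{p\in K:\ \theta(p)\in\overline{B(\theta_0,2\delta)},\ \
r(p)\leq R+2D,\ \ \ell(p)=\pm D\big\}.
$$
On the forward half-line from a point of $Z^+$ the inequality $\ell\geq D$
holds. So this half-line never meets $S$ and, by \eqref{exit}, it stays in $K$.
By Lemma \ref{tube} and the compactness of $Z^+$, the union $T^+$ of all these
half-lines has only finitely many ideal accumulation points. The same is true of
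the union $T^-$ of the backward half-lines from $Z^-$. Hence there is a cone
$$
C'\subset C\big(B(\theta_0,\delta),R+2D\big)\quad\text{with}\quad
C'\cap(T^+\cup T^-)=\emptyset .
$$

Let $p\in C'$, and suppose that its forward half-line meets $S$, for the first
time at $q=\phi_\tau(p)$. Then $\tau>2D$, because $|W|\leq1$. Therefore
$$
\ell(p)=\ell(q)-\tau<-D<\ell(q)<D .
$$
So there is a point $z$ between $p$ and $q$ with $\ell(z)=-D$, and the time from
$z$ to $q$ is less than $2D$. It follows that $r(z)\leq R+2D$. Also
$\theta(z)\in B(\theta_0,2\delta)$, since $\omega(R)<\delta$. Thus $z\in Z^-$
and $p\in T^-$, contrary to the choice of $C'$.

In the same way, if the backward half-line from $p$ met $S$, then $p$ would
belong to $T^+$. The lemma now follows from \eqref{exit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crossing}]
Assume \eqref{contra}, and let $C'$ be a cone given by Lemma \ref{trap}. By Lemma
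\ref{tube}, $\lim_{t\to\infty}\phi_t(p)$ exists for $p\in C'$ and is a locally
constant function of $p$. Since $C'$ is connected, this limit is a single ideal
point $\xi$.

Choose a cap $U_1$ whose closure lies in the base of $C'$ and does not contain
$\xi$. Lemma \ref{trap}, applied to $U_1$, gives a cone $C''$ with base in $U_1$.
The cones $C'$ and $C''$ have a common point, and the $w$-line through it
satisfies $\theta\in\overline{U_1}$ for all time. So it does not converge to
$\xi$, which is a contradiction.
\end{proof}

\subsection{Estimates of Angular Length}\label{estimates}

Let $u=W/|W|$ be the unit tangent to the $w$-lines.

\begin{lemma}\label{three}
Let $x$ be expanding on $C(U_0,R_0)$, and let
$\overline C(U,R)\subset C(U_0,R_0)$. Then, for every $w$,
\begin{gather}
\int_R^\infty e^{-r}\sup_{\theta\in U}|\nabla\ell(r,\theta)|\,dr=\infty,
\label{first}\\
\inf_{C(U,R)}|\la u,\partial_r\ra|=0,\qquad\sup_{C(U,R)}|\nabla_uu|\geq1 .
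\label{second}
\end{gather}
\end{lemma}

\begin{proof}
Let $s>R$, and let $\gamma$ be a compact arc of a $w$-line in
$C(U,R)\cap\{r\geq s\}$, with hyperbolic arc length $\sigma$. The length $L$ of
the curve $\theta(\gamma)$ satisfies
\begin{equation}\label{L}
L\leq\int_\gamma\frac{d\sigma}{\sinh r}\leq2\int_\gamma\frac{d\sigma}{\cosh r}
\leq4\int_\gamma e^{-r}d\sigma ,
\end{equation}
because $r\geq1$. It will be shown that if one of the three assertions fails,
then $L\to0$ as $s\to\infty$, uniformly in $\gamma$. This contradicts
Proposition \ref{crossing} for the cone $C(U,R)$.

Suppose that the integral in \eqref{first} is finite, and put
$$
m(\rho)=\sup_{\theta\in U}|\ell(R,\theta)|
+\int_R^\rho\sup_{\theta\in U}|\nabla\ell(r,\theta)|\,dr .
$$
By Fubini's theorem, $\int_R^\infty e^{-\rho}m(\rho)\,d\rho<\infty$. Integration
along rays shows that $|\ell|\leq m(\rho)$ on $C(U,R)\cap\{r\leq\rho\}$. By
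\eqref{W}, $\ell$ is strictly monotone along $\gamma$ and $d\sigma\leq|d\ell|$.
Hence the part of $\gamma$ on which $r\leq\rho$ has length at most $2m(\rho)$.
Writing $e^{-r}=\int_r^\infty e^{-\rho}d\rho$ in \eqref{L} now gives
$$
L\leq8\int_s^\infty e^{-\rho}m(\rho)\,d\rho\to0 .
$$

Suppose next that $|\la u,\partial_r\ra|\geq c>0$ on $C(U,R)$. Then $r$ is
monotone along $\gamma$ and $d\sigma\leq|dr|/c$, so that $L\leq4e^{-s}/c$.

Finally, suppose that $|\nabla_uu|\leq1-\beta^2$ on $C(U,R)$, where $\beta>0$.
The Hessian of $h=\cosh r$ is $h$ times the metric, and $|\nabla h|\leq h$.
Therefore, along $\gamma$,
$$
\frac{d^2h}{d\sigma^2}=h+\la\nabla_uu,\nabla h\ra\geq\beta^2h .
$$
Let $h$ attain its minimum over $\gamma$ at $\sigma_0$. Comparison on either side
of $\sigma_0$ yields $h\geq\cosh s\,\cosh\big(\beta(\sigma-\sigma_0)\big)$, and
then $L\leq2\pi/(\beta\cosh s)$ by \eqref{L}.
\end{proof}

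\subsection{Proof of Theorem \ref{main}}\label{proofmain}

By \eqref{x}, the principal coordinates define an expanding map on $C(U_0,R_0)$.
Let $w$ be the $i$th standard basis vector of $\RR^n$. Then $u=e_i$ and
$|\nabla\ell|=b_i\leq1+\kappa_i$. Part $(a)$ follows from \eqref{first}, applied
to a cap whose closure lies in $U$. Parts $(b)$ and $(c)$ follow from
\eqref{second}, applied to a sequence of cones which shrink to $\xi$.\qed

\subsection{Proof of Corollary \ref{cor}}\label{proofcor}

The normal bundle is flat and \eqref{unit} holds. In case $(i)$, by continuity
and connectedness, the least principal curvature has the same label $i$
everywhere, and then $a_i\geq n^{-1/2}$. In case $(ii)$ the limit of $a$ is a
unit vector, so some $a_i$ is bounded away from zero on a cone. In both cases
$\kappa_i$ is bounded on a cone, which contradicts \eqref{diverge}.

In case $(iii)$ the signs of the $e_i$ may be chosen so that $V=\sum a_ie_i$.
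Then $dx(V)=(1,\dots,1)$, so $V$ is the unit tangent to the $w$-lines for
$w=n^{-1/2}(1,\dots,1)$. By \eqref{christoffel}, $\Gamma_{ii}^j=-e_j(a_i)/a_i$
and $\Gamma_{ji}^j=e_i(a_j)/a_j$ for $i\neq j$. Hence
$$
\la\nabla_VV,e_j\ra=V(a_j)-\sum_{i\neq j}a_i\,e_j(a_i)+\sum_{i\neq j}a_i\,e_i(a_j).
$$
By \eqref{unit}, $-\sum_{i\neq j}a_i\,e_j(a_i)=a_j\,e_j(a_j)$, so the right side
equals $2V(a_j)$. Thus $\sup|\nabla_VV|=2\sup|V(a)|<1$, which contradicts
\eqref{second}.\qed

\section{Beyond Flat Normal Bundles}\label{beyond}

The normal bundle of a Lagrangian immersion is isomorphic to its tangent bundle,
and so is not flat here. Nevertheless an expanding map is available.

\subsection{Coordinates on Lagrangian Submanifolds}

Coordinates of the following kind are known from the study of Lagrangian
submanifolds of constant curvature; see \cite{tojeiro}. A direct proof of the
statement needed is short.

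\begin{lemma}\label{structure}
Let $\Omega\subset\HH^n$ be a simply connected domain and $f:\Omega\to\CC^n$ a
Lagrangian isometric immersion. Then there are functions $y_0,\dots,y_n$ on
$\Omega$ whose gradients $v_i$ satisfy \eqref{v} and, with
$p_i=(1+|v_i|^2)^{-1}$,
\begin{equation}\label{relations}
\la v_i,v_j\ra=-1\ \ (i\neq j),\qquad\sum_ip_iv_i=0,\qquad
\sum_ip_i\la v_i,X\ra^2=|X|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $A_XY=-J\alpha(X,Y)$. Then $\la A_XY,Z\ra$ is symmetric in its three
arguments, and the Gauss and Codazzi equations are
$$
[A_X,A_Y]Z=\la X,Z\ra Y-\la Y,Z\ra X,\qquad(\nabla_XA)_Y=(\nabla_YA)_X .
$$
On $\RR\oplus T\Omega$ define symmetric operators by
$$
L_X(s,Z)=\big(\la X,Z\ra,\ sX+A_XZ\big).
$$
By the Gauss equation,
$$
L_XL_Y(s,Z)=\big(s\la X,Y\ra+\la X,A_YZ\ra,\ \ \la Y,Z\ra X+sA_XY+A_XA_YZ\big)
$$
is symmetric in $X$ and $Y$. So the $L_X$ commute, and at each point they have a
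common orthonormal eigenbasis $\epsilon_i=(s_i,Z_i)$, $0\leq i\leq n$, with
$L_X\epsilon_i=\la v_i,X\ra\epsilon_i$ for certain vectors $v_i$.

The first component of this equation gives $Z_i=s_iv_i$, whence $s_i^2=p_i>0$.
The second component gives \eqref{v}. The first relation in \eqref{relations}
expresses the orthogonality of the $\epsilon_i$, and the other two are Parseval's
identity for the vectors $(1,0)$ and $(0,X)$. In particular the $v_i$ are
distinct and non-zero. So they, and the $\epsilon_i$, can be chosen smoothly on
$\Omega$.

Give $\RR\oplus T\Omega$ the direct sum connection. Differentiating the
eigenvalue equation gives
$$
\la\nabla_Xv_i,Y\ra=\la(\nabla_XL)_Y\epsilon_i,\epsilon_i\ra
=\la(\nabla_XA)_YZ_i,Z_i\ra ,
$$
which is symmetric in $X$ and $Y$ by the Codazzi equation. Hence each $v_i$ is a
gradient.
\end{proof}

\subsection{Proof of Theorem \ref{lagr}}

Let $\bar y$ be the arithmetic mean of $y_0,\dots,y_n$, and put
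$x=(y_0-\bar y,\dots,y_n-\bar y)$. This map takes values in a hyperplane of
$\RR^{n+1}$, which is identified isometrically with $\RR^n$. For a tangent vector
$X$ let $\lambda_i=\la v_i,X\ra$, with arithmetic mean $\bar\lambda$. By
\eqref{relations}, and since $p_i=b_i^{-2}\leq1$,
\begin{equation}\label{xl}
|X|^2=\sum p_i\lambda_i^2\leq\sum p_i(\lambda_i-\bar\lambda)^2\leq|dx(X)|^2
\leq\sum\lambda_i^2\leq(\max_ib_i^2)\,|X|^2 .
\end{equation}
Thus $x$ is expanding.

Since $dy_j(v_i)=b_i^2\delta_{ij}-1$, the vector $dx(v_i)$ is $b_i^2$ times a
constant vector. So $e_i$ is the unit tangent to a family of $w$-lines, and $(b)$
and $(c)$ follow from \eqref{second} as before.

For $i\neq j$ the function $\ell=(y_i-y_j)/\sqrt2$ has the form $\la x,w\ra$ with
$|w|=1$, and $|\nabla\ell|\leq\kappa_i+\kappa_j$. By \eqref{first}, the integral
in \eqref{diverge} cannot be finite for both $i$ and $j$.\qed

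\subsection{Proof of Theorem \ref{global}}

In either case $x$ is now defined on all of $\HH^n$, and may be normalized so
that $x(o)=0$. The flat metric which it induces dominates a complete metric, and
so is complete. Hence $x:\HH^n\to\RR^n$ is a covering, and therefore a
diffeomorphism. By \eqref{x} or \eqref{xl},
$$
D:=\max_{r\leq R}|x|\leq\int_0^R\max_{i,\theta}\,b_i(r,\theta)\,dr .
$$
Let $\Sigma$ be the Euclidean sphere of radius $D$ about $0$. Since $x$ is an open
map, $r\geq R$ on $x^{-1}(\Sigma)$. Since $x$ is proper, every ray from $o$ meets
$x^{-1}(\Sigma)$. Consequently $\theta\circ x^{-1}$ maps $\Sigma$ onto $\Sn$, and
its differential has norm at most $1/\sinh R$. A comparison of areas gives
$D\geq\sinh R$. The second inequality follows because $b_i\leq1+\kappa_i$.\qed

\section{Examples}\label{examples}

The first example shows that half-spaces cannot be replaced by horoballs. The
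second shows that nothing better can be deduced about the constants from the
expanding property alone.

\subsection{The Pseudosphere}

The metric $ds^2+e^{-2s}(dt_2^2+\dots+dt_n^2)$ on $\{s>1\}$ is that of a horoball.
With $c=(n-1)^{-1/2}$, the classical map
$$
f(s,t)=\Big(\int_1^s\sqrt{1-e^{-2\sigma}}\,d\sigma,\ \
ce^{-s}e^{\mathrm it_2/c},\ \dots,\ ce^{-s}e^{\mathrm it_n/c}\Big)
\in\RR\times\CC^{n-1}
$$
is an isometric immersion into $\RR^{2n-1}$. The coordinate directions are
principal, and
$$
a_1=\sqrt{1-e^{-2s}},\qquad a_j=ce^{-s},\quad j\geq2 .
$$
Hence $\kappa_1<1<\kappa_j$ everywhere, and the integral curves of $e_1$ are
geodesics. So the least principal curvature is simple and bounded. This is
possible because all these curves end at the single ideal point of the horoball.

\subsection{Projection of the Hyperboloid}

In the hyperboloid model, projection onto the space coordinates is the map
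$x=(\sinh r)\,\theta$. It induces the flat metric
$\cosh^2r\,dr^2+\sinh^2r\,d\theta^2$, and so it is expanding, with
$|\nabla\ell|\leq\cosh r$ for every $w$. Therefore the weight $e^{-r}$ in
\eqref{first} cannot be replaced by $e^{-(1+\varepsilon)r}$ for any
$\varepsilon>0$. Also $D=\sinh R$ in the proof of Theorem \ref{global}.

The $w$-lines are the curves at constant distance $\rho$ from the geodesic
$x^{-1}(\RR w)$ in the totally geodesic planes which contain it. Their curvature is
$\tanh\rho<1$, so the constant $1$ in \eqref{second} is also best possible.

\begin{remark}
This map is not claimed to arise from an immersion. It shows that the existence of
an expanding map is not in itself contradictory, so that a full solution of
Moore's Conjecture or of Brander's Problems must make further use of the Gauss and
Codazzi equations. What has been proved is that any counterexample must oscillate
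near every ideal point.\qed
\end{remark}

\begin{thebibliography}{99}

\bibitem{bolotov} D. Bolotov, On an isometric immersion with a flat normal
connection of the Lobachevsky space $L^n$ into the Euclidean space $\RR^{n+m}$,
\emph{Math. Notes} \textbf{82} (2007), 10--12.

\bibitem{brander} D. Brander, Results related to generalizations of Hilbert's
non-immersibility theorem for the hyperbolic plane, \emph{Electron. Res. Announc.
Math. Sci.} \textbf{15} (2008), 8--16.

\bibitem{cartan} \'E. Cartan, Sur les vari\'et\'es de courbure constante d'un
espace euclidien ou non-euclidien, \emph{Bull. Soc. Math. France} \textbf{47}
(1919), 125--160; \textbf{48} (1920), 132--208.

\bibitem{dov} M. Dajczer, C.-R. Onti and Th. Vlachos, Isometric immersions with
flat normal bundle between space forms, arXiv:2008.03929.

\bibitem{dt} M. Dajczer and R. Tojeiro, \emph{Submanifold Theory: Beyond an
Introduction}, Springer, 2019.

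\bibitem{efimov} N. V. Efimov, Non-immersibility of the Lobachevsky half-plane,
\emph{Vestnik Moskov. Univ. Ser. I Mat. Mekh.} (1975), no.~2.

\bibitem{guimaraes} F. Guimar\~aes, A proper real analytic isometric embedding of
$\HH^2$ into $\RR^4$ and smooth isometric immersions of $\HH^n$ into $\RR^{2n}$,
arXiv:2612.45043.

\bibitem{hilbert} D. Hilbert, \"Uber Fl\"achen von constanter Gaussscher
Kr\"ummung, \emph{Trans. Amer. Math. Soc.} \textbf{2} (1901), 87--99.

\bibitem{moore} J. D. Moore, Isometric immersions of space forms in space forms,
\emph{Pacific J. Math.} \textbf{40} (1972), 157--166.

\bibitem{moore2} J. D. Moore, Submanifolds of constant negative curvature: a
generalization of Hilbert's theorem, arXiv:2512.00973.

\bibitem{niko} Yu. Nikolayevsky, Non-immersion theorem for a class of hyperbolic
manifolds, \emph{Differential Geom. Appl.} \textbf{9} (1998), 239--242.

\bibitem{tojeiro} R. Tojeiro, Lagrangian submanifolds of constant sectional
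curvature and their Ribaucour transformation, \emph{Bull. Belg. Math. Soc. Simon
Stevin} \textbf{8} (2001), 29--46.

\bibitem{xavier} F. Xavier, A non-immersion theorem for hyperbolic manifolds,
\emph{Comment. Math. Helv.} \textbf{60} (1985), 280--283.

\end{thebibliography}

\end{document}
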